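\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lo}{w_{\mathrm{lo}}}
\newcommand{\hi}{w_{\mathrm{hi}}}

\title[Prime averages at logarithmic scales]{Averages Along the Primes: Sharp Improving and Sparse Bounds at Logarithmic Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Krause, Lacey and Yang showed that averaging along the primes up to $N$ maps normalized $\ell^r$ to normalized $\ell^{r'}$ on intervals of length $N$, for $1<r<2$. We prove that the same bound holds with the $\ell^{r'}$ average taken over any subinterval of length $(\log N)^{1/(r-1)}$. Their $(r,s)$ sparse bound is strengthened in the same way: the $\ell^s$ norm is needed only on blocks of length $(\log|I|)^{s'/r}$, and $\ell^1$ suffices above that scale. We also prove improving and sparse bounds for the primes in almost all intervals and progressions of polylogarithmic length. In each result the power of the logarithm is optimal and is attained. The proofs are unconditional, and use sieves in place of the circle method.
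\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Put $\theta(n)=\log n$ if $n$ is prime and $\theta(n)=0$ otherwise, and let
\[
\A_Nf(x)=\frac1N\sum_{h=1}^N\theta(h)f(x-h),\qquad \A^*f=\sup_N|\A_Nf|.
\]
Write $\av f_{E,r}=(|E|^{-1}\sum_E|f|^r)^{1/r}$ and $r'=r/(r-1)$. All intervals are intervals of integers, and $2I$ is the union of $I$ and the interval of the same length immediately to its left. Han, Krause, Lacey and Yang \cite{HKLY} proved that for $1<r<2$
\begin{equation}\label{e:old}
\av{\A_Nf}_{I,r'}\lesssim_r\av f_{2I,r},\qquad |I|=N.
\end{equation}
We show that this gain of integrability takes place on a much smaller scale, which we determine.

\begin{theorem}\label{t:fixed}
Let $1<r<q<\infty$, let $I$ be an interval of length $N\ge3$, and let $J\subset I$ be any subinterval. Then
\begin{equation}\label{e:window}
\sup_f\frac{\av{\A_Nf}_{J,q}}{\av f_{2I,r}}\simeq_{r,q}1+(\log N)^{1/r}|J|^{-1/q}.
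\end{equation}
More precisely, for every $1\le n\le|J|$,
\begin{equation}\label{e:rearr}
\sup_f\ \max_{G\subset J,\ |G|=n}\frac{\av{\A_Nf}_{G,1}}{\av f_{2I,r}}
\simeq_r\Bigl(\log\log\frac{16|J|}n+\frac{\log N}n\Bigr)^{1/r}.
\end{equation}
\end{theorem}

Thus the interval $I$ on the left of \eqref{e:old} can be replaced by any subinterval of length at least $(\log N)^{1/(r-1)}$, and no length of smaller order will do.

The maximal function admits a similar refinement. Call a family $\mathcal S$ of intervals \emph{sparse} if one can choose disjoint sets $E_I\subset I$, $I\in\mathcal S$, with $|E_I|\ge|I|/2$. If $K$ divides $|I|$, cut $I$ into intervals $J$ of length $K$ and set
\[
\av g_{I,s;K}=\frac K{|I|}\sum_J\av g_{J,s}.
\]
This lies between $\av g_{I,1}$ and $\av g_{I,s}$, which are the cases $K=1$ and $K=|I|$. The sparse bound of \cite{HKLY} is the inequality below with $|I|$ in place of $K_I$.

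\begin{theorem}\label{t:sparse}
Let $1<r,s<2$. For $|I|=2^n$, let $K_I$ be the largest power of two not exceeding $\min\{2^n,(n+1)^{s'/r}\}$. For all finitely supported $f,g$ there is a sparse family $\mathcal S$ of intervals of dyadic length with
\begin{equation}\label{e:sparse}
(\A^*f,|g|)\lesssim_{r,s}\sum_{I\in\mathcal S}\av f_{2I,r}\av g_{I,s;K_I}|I|.
\end{equation}
This fails if $K_I$ is replaced by lengths that are $o((\log|I|)^{s'/r})$ as $|I|\to\infty$.
\end{theorem}

The interval from which the primes are taken can be shortened as well. For integers $b\ge0$ and $y,H\ge1$, define
\[
\A^{b,y}_Hf(x)=\frac{\phi(y)}{yH}\sum_{h=1}^H\theta(b+yh)f(x-h).
\]

\begin{theorem}\label{t:short}
Let $1<r,s<2$, $A\ge1$, and $\kappa=\max\{r'/s,\,s'/r\}$. There is $C=C(r,s,A)$ with the following property. Suppose that
\[
Y\ge e,\qquad 1\le y\le Y,\qquad H_0\ge\max\{2,(\log Y)^\kappa\}.
\]
Then all but at most $YH_0^{-A}$ of the integers $b\in[0,Y]$ satisfy these two statements.
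\begin{enumerate}
\item For all $H\ge H_0$, all intervals $I$ of length $H$, and all $f$,
\begin{equation}\label{e:short}
\av{\A^{b,y}_Hf}_{I,s'}\le C\av f_{2I,r}.
\end{equation}
\item For all finitely supported $f,g$ there is a sparse family $\mathcal S$ with
\begin{equation}\label{e:shortsparse}
\Bigl(\sup_{H\ge H_0}|\A^{b,y}_Hf|,|g|\Bigr)\le C\sum_{I\in\mathcal S}\av f_{2I,r}\av g_{I,s}|I|.
\end{equation}
\end{enumerate}
The threshold is sharp. If $y=1$, $Y$ is large and $\log Y\le H\le Y/4$, then for a positive proportion of $b\in[0,Y]$ the best constant in \eqref{e:short} is
\begin{equation}\label{e:lower}
\gtrsim(\log Y)^{1/s}H^{-1/r'}+(\log Y)^{1/r}H^{-1/s'}.
\end{equation}
\end{theorem}

For $r=s$ the exponent is again $\kappa=1/(r-1)$. With $Y=e$ and $H_0=A=2$ there are no exceptions, so $b=0$, $y=1$ recovers both theorems of \cite{HKLY}. The exceptions also disappear once $H_0$ is a power of $Y$.

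\begin{corollary}\label{c:all}
For $\varepsilon>0$, the bounds \eqref{e:short} and \eqref{e:shortsparse} hold for every $b\ge0$ and $y\ge1$, with $H_0=(b+y)^\varepsilon$ and $C=C(r,s,\varepsilon)$. For $1<q<\infty$ and a Muckenhoupt weight $w\in A_q$, the corresponding maximal operators are bounded on $\ell^q(w)$, uniformly in $b$ and $y$.
\end{corollary}

We do not remove the exceptional set when $H_0=Y^{o(1)}$. Already for $f\equiv1$, that would give $\pi(Y+H)-\pi(Y)\lesssim H/\log Y$ in a range beyond the Brun--Titchmarsh inequality. As far as we know this is open.

\bigskip
The $\ell^r$ theory of $\A^*$ goes back to Bourgain \cite{B} and Wierdl \cite{W}. Trojan \cite{T} obtained an estimate near $\ell^1$. Lacey, Mousavi and Rahimi \cite{LMR} gave endpoint forms of the results of \cite{HKLY} for indicator functions, losing two logarithms of the density, or one under GRH. Their averages are taken over the whole of $I$. Giannitsi, Lacey, Mousavi and Rahimi \cite{GLMR} proved improving and maximal bounds for primes up to $N$ in a progression modulo $y$. Their improving bound requires $N>\exp(C_{r,\delta}y^\delta)$ and is ineffective, whereas Corollary~\ref{c:all} corresponds to $N\ge y^{1+\varepsilon}$. We know of no earlier improving or sparse bound at polylogarithmic scales.

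\medskip
We keep the High Low method and the stopping time recursion of \cite{HKLY}, but apply them to a sieve majorant. Majorants were used in this spirit by Ramar\'e and Ruzsa \cite{RR}, and the double logarithm in \eqref{e:rearr} has the same origin as the one in their work and in Matom\"aki's \cite{M}. Tao and Ziegler \cite{TZ} and Shao \cite{S} studied majorants at polylogarithmic scales. Our weights are those of the Brun--Hooley sieve \cite{FH}. The moment expansions follow Gallagher \cite{G}, and we use the principle, familiar from Montgomery and Vaughan \cite{MV}, that large primes sift almost independently. A periodic Low term also appears in \cite{LMR}.

In Theorem~\ref{t:short}, Fourier estimates alone lose an $\varepsilon$ in the exponent $\kappa$. We recover it by showing that the primes in a typical short interval contain no large sumset, and then counting as K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} do.

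\section{Preliminaries}

The letter $p$ denotes a prime, $M$ is the uncentered Hardy--Littlewood maximal operator, and $\widehat F(\xi)=\sum_hF(h)e^{2\pi ih\xi}$. Implied constants, and small constants $c>0$, may depend on the fixed exponents and on $A$, but never on $b,y,Y$ or the scale. We use freely the estimates of Chebyshev and Mertens, for $z\ge2$,
\[
\sum_{p\le z}\log p\simeq z,\qquad \prod_{p\le z}p\le4^z,\qquad \prod_{p\le z}(1-1/p)^{-1}\simeq\log z .
\]

We need the upper bound sieve \cite[Theorem 2.2]{HR}. If $\omega_p\le k$ residue classes are removed for each $p\le z$, then the number of survivors in any interval of length $X\ge z$ is
\begin{equation}\label{e:sieve}
\lesssim_kX\prod_{p\le z}(1-\omega_p/p)\le X\prod_{p\le z}(1-1/p)^{\omega_p}.
\end{equation}

For a set $\mathcal P$ of primes, let $\psi_{\mathcal P}(h)=\prod_{p\in\mathcal P,\,p\mid h}(1-1/p)^{-1}$. For $t>0$ we have $\psi_{\mathcal P}(h)^t=\sum_{d\mid h}\beta(d)$, where $\beta$ is multiplicative, is supported on squarefree products of primes in $\mathcal P$, and has $\beta(p)=(1-1/p)^{-t}-1$. Therefore
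\begin{align}
\sum_{h=1}^X\psi_{\mathcal P}(h)^t&\le X\prod_{p\in\mathcal P}\Bigl(1+\frac{\beta(p)}p\Bigr),\label{e:psi1}\\
\sum_{h\in J}\psi_{\mathcal P}(h)^t&\le|J|\prod_{p\in\mathcal P}\Bigl(1+\frac{\beta(p)}p\Bigr)+\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)^{-t},\label{e:psi2}
\end{align}
the latter for finite $\mathcal P$ and any interval $J$.

The mean value of a periodic function $F$ is written $\E F$. Say that $F$ has \emph{complexity} at most $X$ if it is a finite linear combination of indicators of residue classes, with coefficients of absolute sum at most $X$. In that case $|F|\le X$, and for every interval $U$
\begin{equation}\label{e:complexity}
\Bigl|\sum_{n\in U}F(n)-|U|\,\E F\Bigr|\le X.
\end{equation}
Complexity is subadditive and submultiplicative. A substitution $n\mapsto b\pm yn$ does not increase it, and preserves the mean if $y$ is coprime to a period.

\section{Sieve Majorants}

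The basic weight has small complexity, and its translates satisfy an inequality of Rosenthal type.

\begin{lemma}\label{l:rho}
Let $z,R\ge1$, let $\mathcal P$ be a set of primes in $(z,R]$ not dividing $y$, and put $V=\prod_{p\in\mathcal P}(1-1/p)^{-1}$. There is $\rho\ge0$ of period $\prod_{\mathcal P}p$, mean $1$ and complexity at most $R^9$, such that $\rho(n)\gtrsim V$ whenever $n$ has no prime factor in $\mathcal P$.

Moreover, let $a$ be finitely supported, and let $D\ge1$ bound the number of primes of $\mathcal P$ dividing any nonzero difference of two points of its support. Then for even $k\ge2$
\begin{multline}\label{e:ros}
\Bigl(\E_n\Bigl|\sum_xa(x)\bigl(\rho(n+yx)-1\bigr)\Bigr|^k\Bigr)^{1/k}\\
\lesssim_k\max_{2\le l\le k}V^{1/l'}\|a\|_l+(D/z)^{1/(2k)}V\|a\|_1 .
\end{multline}
\end{lemma}

\begin{proof}
For $i\ge1$, let $\omega_i(n)$ count the prime factors of $n$ in $\mathcal P_i=\mathcal P\cap(R^{2^{-i}},R^{2^{1-i}}]$, and set
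\[
B_i=\sum_{j=0}^{2i}(-1)^j\binom{\omega_i}j,\qquad B=\prod_iB_i .
\]
If $\omega_i=0$ then $B_i=1$. Otherwise $B_i=\binom{\omega_i-1}{2i}$, which lies in $[0,2^{\omega_i}]$ and vanishes unless $\omega_i>2i$. Also $B(n)$ is a sum of terms $\pm\one_{d\mid n}$ over distinct $d\le\prod_iR^{2i2^{1-i}}=R^8$.

By Mertens, $\sum_{\mathcal P_i}1/p\le C_0$ with $C_0$ absolute. Hence $\{\omega_i=j\}$ has density at most $C_0^j/j!$, while $\{\omega_i=0\}$ has density $\pi_i\gtrsim1$. For integers $l\ge1$ we get
\[
\pi_i\le\E B_i^l\le\pi_i+\sum_{j>2i}(2^lC_0)^j/j!.
\]
The last term is summable in $i$, and the $B_i$ are independent by the Chinese Remainder Theorem. So $V^{-1}\le\E B^l\lesssim_lV^{-1}$. As $V\le R$, the function $\rho=B/\E B$ has the properties in the first paragraph, and
\begin{equation}\label{e:rhomom}
\E|\rho-1|^l\lesssim_lV^{l-1}.
\end{equation}

Expand the $k$th power in \eqref{e:ros}, and consider a term involving the distinct points $x_1,\dots,x_t$. For $p\in\mathcal P$, compare the vector $(\one_{p\mid n+yx_j})_{j\le t}$ with a vector of independent Bernoulli variables of mean $1/p$. If the $x_j$ are distinct modulo $p$, the total variation distance is $\frac tp(1-(1-1/p)^{t-1})\le k^2/p^2$. For each of the at most $k^2D$ other primes it is at most $k/p$.

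Different primes are independent. So the $\rho(n+yx_j)$ can be coupled with independent copies of $\rho$, with agreement outside an event of probability $O_k(D/z)$. By Cauchy--Schwarz, H\"older and \eqref{e:rhomom}, passing to these copies changes the mean of the product of the $k$ factors $\rho-1$ by $O_k((D/z)^{1/2}V^k)$. This accounts for the second term in \eqref{e:ros}.

For independent copies the mean vanishes unless every multiplicity $l_j$ is at least $2$. By \eqref{e:rhomom}, the terms with given multiplicities sum to $O_k(\prod_jV^{l_j-1}\|a\|_{l_j}^{l_j})$. Since $\sum l_j=k$, this accounts for the first term.
\end{proof}

Small primes are sifted exactly. For $i\ge0$ put
\[
N_i=2^{2^i},\qquad W_i=\prod_{p\le2^{i/2},\ p\nmid y}p,\qquad \nu_i(n)=\frac{W_i}{\phi(W_i)}\one_{(n,W_i)=1}.
\]
Note that $W_i\le N_i$. The next majorant serves for all scales in $[N_i,N_i^2)$. It ignores the primes between $2^{i/2}$ and a large power of $2^i$, which costs only a constant.

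\begin{lemma}\label{l:v}
Fix $1<r<2$ and $0<\varepsilon\le1/2$. There is $v_i\ge0$ of mean $1$ and complexity $O(N_i^\varepsilon)$, whose period is a product of primes $p\le\sqrt{N_i}$ not dividing $y$, such that
\begin{equation}\label{e:major}
v_i(p)\gtrsim2^i\phi(y)/y\qquad\text{for all primes }p>\sqrt{N_i}.
\end{equation}
If $b\in\Z$, $U$ is an interval with $|U|\ge N_i$, and $a$ is supported in an interval of length $3N_i^2$, then
\begin{equation}\label{e:block}
\Bigl\langle\sum_xa(x)(v_i-\nu_i)\bigl(b+y(x-\cdot)\bigr)\Bigr\rangle_{U,r'}\lesssim2^{i/r}\|a\|_2+\|a\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix an even $k\ge r'$. Apply Lemma~\ref{l:rho} with $z=2^{(4k+1)i}$, $R=N_i^{\varepsilon/(10k)}$, and all primes in $(z,R]$ not dividing $y$. Put $v_i=\nu_i\rho$ and $V_0=W_i/\phi(W_i)$. When $y=1$, Mertens gives $V_0\simeq i+1$ and $V\simeq2^i/(i+1)$. So in general
\[
2^i\phi(y)/y\lesssim V_0V\lesssim2^i,
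\]
and \eqref{e:major} follows. The complexity of $\nu_i$ is at most $W_i\lesssim R$. Thus $v_i$ and $v_i-\nu_i$ have complexity $O(N_i^{\varepsilon/k})$.

Let $F(n)=\sum_xa(x)(v_i-\nu_i)(n+yx)$ and $l\in\{2,k\}$. Condition on $n$ modulo $W_i$, and use \eqref{e:ros} with exponent $l$, coefficients $a(x)\nu_i(n+yx)$, and $D\lesssim2^i$. Then use Minkowski's inequality and $\E\nu_i^l=V_0^{l-1}$. The result is
\begin{align*}
(\E|F|^l)^{1/l}&\lesssim(V_0V)^{1/l'}\|a\|_2+2^{-2i}V_0V\|a\|_1\\
&\lesssim2^{i/l'}\bigl(\|a\|_2+2^{-i}\|a\|_1\bigr).
\end{align*}
By \eqref{e:complexity}, the average of $|F(b-yu)|^l$ over $u\in U$ differs from $\E|F|^l$ by $O(N_i^{-1/2}\|a\|_1^l)$. So the last bound holds for $\av{F(b-y\,\cdot)}_{U,l}$ as well. H\"older's inequality extends it to $l=r'$, giving \eqref{e:block}.
\end{proof}

\section{Fixed Scale}

\subsection{Proof of Theorem~\ref{t:fixed}}
For $G\subset J$ with $|G|=n$, set
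\[
S(u)=\sum_{x\in G}(\theta\one_{[1,N]})(x-u),\qquad z=\log\frac{16|J|}n,\qquad\Gamma=\log z .
\]
Then $S$ is supported in $2I$, and $\av S_{2I,1}\simeq n$. By duality,
\begin{equation}\label{e:dual}
\sup_f\frac{\av{\A_Nf}_{G,1}}{\av f_{2I,r}}=\frac2n\av S_{2I,r'}.
\end{equation}
We claim that for integers $k\ge1$
\begin{equation}\label{e:moment}
\av S_{2I,k}^k\lesssim_kn(n\Gamma+\log N)^{k-1}.
\end{equation}
By H\"older's inequality this extends to real $k\ge1$, and $k=r'$ gives the upper bound in \eqref{e:rearr}.

Expand $S^k$, and take a term with distinct points $x_1,\dots,x_t\in G$. Put $d_j=\prod_{l<j}|x_j-x_l|$. These points occupy $t-\#\{j:p\mid d_j\}$ classes modulo $p$. Only $O_k(\sqrt N)$ values of $u$ make some $x_j-u$ a prime $\le\sqrt N$. Sifting by the primes up to $\sqrt N$ in \eqref{e:sieve}, we find that the term has average
\[
\lesssim_k(\log N)^{k-t}\prod_{j=2}^t\frac{d_j}{\phi(d_j)}\lesssim_k(\log N)^{k-t}\,\Gamma^{t-1}\prod_{l<j}\psi(x_j-x_l),
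\]
where $\psi=\psi_{\{p>z\}}$. Use \eqref{e:psi1} with exponent $kz$. Here $\beta(p)\lesssim_kz/p$, so $\sum_{0<|h|\le|J|}\psi(h)^{kz}\lesssim_k|J|$. By H\"older's inequality, for fixed $x_1,\dots,x_{j-1}$,
\[
\frac1n\sum_{x\in G\setminus\{x_1,\dots,x_{j-1}\}}\ \prod_{l<j}\psi(x-x_l)\le\Bigl(\frac{C_k|J|}n\Bigr)^{1/z}\lesssim_k1 .
\]
Summing over $x_t,\dots,x_1$ in turn gives $O_k(n(n\Gamma)^{t-1}(\log N)^{k-t})$. This proves \eqref{e:moment}.

For the lower bound, let $W\ge1$ be the largest product of an initial segment of the primes with $W\le|J|/n$. Then $W/\phi(W)\simeq\Gamma$. Choose $G$ within one class modulo $W$. The primes occupy $O(\phi(W))$ classes modulo $W$, so the support of $S$ has size $O(N/\Gamma)$. It also has size $O(nN/\log N)$. Now use \eqref{e:dual} and
\[
\av S_{2I,r'}\ge\av S_{2I,1}\,(2N/|\operatorname{supp}S|)^{1/r}.
\]

Finally, \eqref{e:rearr} bounds the $n$th largest value of $|\A_Nf|$ on $J$. Summing $q$th powers over $n$, and using $q>r$, gives the upper bound in \eqref{e:window}. The cases $n=1$ and $n=|J|$ give the lower bound. \qed

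\subsection{Short intervals and progressions}
Let $r,s,A,\kappa,Y,y$ be as in Theorem~\ref{t:short}, and write $L=\log Y$. Note that $\kappa>1$. For dyadic $H\ge2$, define $i$ by $N_i\le H<N_i^2$, and put
\[
\B_Hf(x)=\frac1H\sum_{|h|<2H}\nu_i(b+yh)f(x-h).
\]

\begin{proposition}\label{p:main}
For each dyadic $H\ge\max\{2,L^\kappa\}$ there is a set $\mathcal E_H$ of at most $\frac12YH^{-A}$ integers with this property. If $b\in[0,Y]\setminus\mathcal E_H$, $|I|=H$, $f,g\ge0$, and $g$ is supported in $I$, then
\begin{equation}\label{e:main}
(\A^{b,y}_Hf,g)\lesssim(\B_Hf,g)+H\av f_{2I,r}\bigl(\av g_{I,1}+(L^\kappa/H)^c\av g_{I,s}\bigr).
\end{equation}
\end{proposition}

If $H$ is bounded, then so is $Y$, and \eqref{e:main} is trivial. We therefore assume $H$ large, and it suffices to have $O(YH^{-A-1})$ exceptions. Fix
\[
k=\lceil6\kappa\rceil,\qquad\eta=\frac1{2k},\qquad\sigma=\frac\kappa{\kappa+1}.
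\]
Since $\frac12<\sigma<1-\eta$, there is $\gamma\in(0,1)$ with $\sigma=\frac{1-\gamma}2+\gamma(1-\eta)$. Set
\[
\varepsilon=\tfrac12\gamma\eta(1-1/\kappa),\qquad m=\lceil(A+2)/\varepsilon\rceil,\qquad R=Y^{1/(20m)}.
\]
Take $v_i$ from Lemma~\ref{l:v}, with $\varepsilon/2$ in place of $\varepsilon$. Define two kernels, both zero off $[1,H]$, by
\[
w(h)=\frac{\phi(y)}y\theta(b+yh)\one_{b+yh>\sqrt H},\qquad\lo(h)=v_i(b+yh).
\]

\begin{lemma}\label{l:typical}
Suppose $R>H^{8m}$. For all but $O(YH^{-A-1})$ of the integers $b\in[0,Y]$, the following hold.
\begin{enumerate}
\item There is a real kernel $\hi$ on $[1,H]$ with $w\lesssim\lo+\hi$ and $\|\widehat{\hi}\|_\infty\le H^\varepsilon\sqrt{HL}$.
\item For all sets $E,F\subset\Z$ with at most $2H$ elements,
\[
(w*\one_E,\one_F)\lesssim L\max\{|E|,|F|\}+H^{1/\kappa}(|E||F|)^{1-\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sqrt Y>H^{8m}$, we may discard all $b\le\sqrt Y$. We have $w\le3L\phi(y)/y$. Also $y$ has at most $2L\le2H$ prime factors, so those above $H$ have reciprocal sum at most $2$.

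(1) Take $\rho$ from Lemma~\ref{l:rho} for the primes in $(H^{8m},R]$ not dividing $y$. Here $V\simeq L/\log H$. Put $\hi(h)=\lo(h)(\rho(b+yh)-1)$. Since $b+yh>R$, the bound $w\lesssim\lo+\hi$ follows from \eqref{e:major}.

Fix $\xi$, and regard $\widehat{\hi}(\xi)$ as a periodic function of $b\in\Z$. The periods of $v_i$ and $\rho$ are coprime. We may thus condition on $b$ modulo the former, and apply \eqref{e:ros} with $D=1$ and $a(h)=e^{2\pi ih\xi}\lo(h)=O(H^{\varepsilon/2})$. As $L^{1/l'}H^{1/l}\le\sqrt{HL}$ for $l\ge2$,
\[
\E_b|\widehat{\hi}(\xi)|^{2m}\lesssim H^{\varepsilon m}(HL)^m .
\]
The function $\widehat{\hi}(\xi)$ has complexity $O(R^{10})$, so $|\widehat{\hi}(\xi)|^{2m}$ has complexity $O(Y)$. By \eqref{e:complexity}, the same bound holds for the average over $b\in[0,Y]$.

The trigonometric polynomial $\widehat{\hi}^{\,m}$ has at most $mH$ frequencies, so Cauchy--Schwarz gives $\|\widehat{\hi}\|_\infty^{2m}\le mH\int_0^1|\widehat{\hi}|^{2m}$. By Markov's inequality, (1) fails for $O(YH^{1-\varepsilon m})$ values of $b$, which is acceptable.

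(2) If $H\ge L^{2\kappa}$, the trivial bound $3L|E||F|$ suffices, because $2\eta\le1/(2\kappa)$. Suppose $H<L^{2\kappa}$, so that $L^k>H^3$, and put $t=\lceil k+A+1\rceil$. We show that for all but $O(YH^{-A-1})$ values of $b$, the support of $w$ contains no sumset $X+X'$ with $|X|=k$ and $|X'|=k^2t$.

Given such a sumset, translate so that $\min X=0$. Then $X,X'\subset[0,H]$. Since $|X-X|\le k^2$, we can greedily select $X''\subset X'$ with $|X''|=t$ and $|X+X''|=kt$. There are $O(H^{k+t})$ possible pairs $(X,X'')$. For each, sift $b$ by the primes in $(H,\sqrt Y]$ not dividing $y$. Every such prime removes $kt$ classes. By \eqref{e:sieve}, the pair occurs for
\[
\lesssim Y(L^{-1}\log H)^{kt}\lesssim YH^{-2t}
\]
values of $b$. The total is $O(YH^{k-t})$, as required.

For the remaining $b$, join $u\in E$ to $x\in F$ when $w(x-u)\ne0$. By symmetry suppose $|E|\le|F|$. Any $k$ points of $E$ have fewer than $k^2t$ common neighbors, so the degrees satisfy $\sum_{x\in F}\binom{d(x)}k\lesssim|E|^k$. Separating the $x$ with $d(x)<k$ and using H\"older's inequality,
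\[
\sum_{x\in F}d(x)\lesssim|F|+|E||F|^{1-1/k}\le|F|+(|E||F|)^{1-\eta}.
\]
Each edge has weight at most $3L\le3H^{1/\kappa}$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We may assume that $f$ is supported in $2I$. For $x\in I$, the terms with $b+yh\le\sqrt H$ contribute to $\A^{b,y}_Hf(x)$ at most
\begin{equation}\label{e:small}
\frac{\log H}H\sum_{1\le h\le\sqrt H}f(x-h)\lesssim\av f_{2I,r},
\end{equation}
by H\"older's inequality. Next, $v_i\ge0$ and \eqref{e:block}, with $U=2I$ and $a=g$, give
\begin{align*}
\frac1H(\lo*f,g)&\le\frac1H\sum_{u\in2I}f(u)\sum_xg(x)v_i(b+y(x-u))\\
&\lesssim(\B_Hf,g)+\av f_{2I,r}\bigl((\log H)^{1/r}\|g\|_2+\|g\|_1\bigr).
\end{align*}
This is acceptable, since $\|g\|_2\le\|g\|_s=H^{1/s}\av g_{I,s}$.

Let $\Phi(f,g)=((w-C_1\lo)*f,g)$, with $C_1$ a large constant. It remains to prove the one-sided bound
\begin{equation}\label{e:excess}
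\Phi(f,g)\lesssim(L^\kappa/H)^cH^{1/r'+1/s'}\qquad\text{when }\|f\|_r=\|g\|_s=1.
\end{equation}
If $R\le H^{8m}$, then $\log(b+yh)\lesssim\log H$ for $h\le H$. By \eqref{e:major} we get $\Phi(f,g)\le0$, with no exceptional $b$.

Otherwise let $b$ be as in Lemma~\ref{l:typical}. By \eqref{e:complexity}, $\sum\lo\lesssim H$. Also $|\widehat{\hi}(0)|\le H$, and hence $\sum w\lesssim H$. For $E\subset2I$ and $F\subset I$ with $|E|\le\alpha$ and $|F|\le\beta$, the number $\Phi(\one_E,\one_F)$ is thus at most a constant times each of
\begin{equation}\label{e:three}
H\min\{\alpha,\beta\},\qquad H^\varepsilon\sqrt{HL\alpha\beta},\qquad L\max\{\alpha,\beta\}+H^{1/\kappa}(\alpha\beta)^{1-\eta}.
\end{equation}
The second bound comes from Plancherel's theorem.

Put $T=H^{1-1/\kappa}$ and $\tau=\alpha\beta/T$. The second quantity in \eqref{e:three} is at most $H^{1+\varepsilon}\tau^{1/2}$, and the last summand of the third equals $HT^{-\eta}\tau^{1-\eta}$. Take their geometric mean with weights $1-\gamma$ and $\gamma$. Since $T^{\gamma\eta}=H^{2\varepsilon}$ and $T^\sigma=H^{2\sigma-1}$, it is at most
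\[
H^{1-\varepsilon}\tau^\sigma=H^{2-\varepsilon}(\alpha/H)^\sigma(\beta/H)^\sigma .
\]
Let $\zeta=1-|1/r-1/s|$. If $s\le r$, then $\kappa=s'/r$ and
\[
(1/r,1/s)=\zeta(\sigma,\sigma)+(1-\zeta)(0,1).
\]
If $r\le s$, the same identity holds with $(1,0)$ in place of $(0,1)$. A further geometric mean with the first quantity in \eqref{e:three} therefore yields
\[
\Phi(\one_E,\one_F)\lesssim\min\{H\alpha,L\beta\}+\min\{H\beta,L\alpha\}+H^{2-\varepsilon\zeta}(\alpha/H)^{1/r}(\beta/H)^{1/s}.
\]

Write $f=\int_0^\infty\one_{\{f>\lambda\}}\,d\lambda$, and likewise for $g$. The $\lambda$ with $\alpha/2<|\{f>\lambda\}|\le\alpha$ form a set of measure $O(\alpha^{-1/r})$. By bilinearity, we bound $\Phi(f,g)$ by multiplying the last display by $\alpha^{-1/r}\beta^{-1/s}$ and summing over dyadic $1\le\alpha,\beta\le2H$. As $1/s'<1/r$,
\[
\sum_{\alpha,\beta}\frac{\min\{H\alpha,L\beta\}}{\alpha^{1/r}\beta^{1/s}}\lesssim\sum_\alpha\alpha^{-1/r}L^{1/s}(H\alpha)^{1/s'}\lesssim L^{1/s}H^{1/s'}.
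\]
The second term is symmetric. Altogether,
\[
\Phi(f,g)\lesssim H^{1/r'+1/s'}\Bigl((L^{r'/s}/H)^{1/r'}+(L^{s'/r}/H)^{1/s'}+H^{-\varepsilon\zeta}\log^2H\Bigr).
\]
This implies \eqref{e:excess}.
\end{proof}

\begin{proof}[Proof of \eqref{e:lower}]
Let $S_b=\sum_{h=1}^H\theta(b+h)$. Counting the primes in $(3Y/4,Y]$ gives $\sum_{Y/2\le b\le Y}S_b\gtrsim YH$. By \eqref{e:moment}, with $k=2$, $N=\lceil2Y\rceil$ and $G=J$ of length $H$, we have $\sum_{Y/2\le b\le Y}S_b^2\lesssim YH^2$. By Cauchy--Schwarz, $S_b\gtrsim H$ for $\gtrsim Y$ of these $b$.

For such $b$, the nonzero values of $\theta(b+h)$ are comparable to $L$, so $\av{\theta(b+\cdot)}_{[1,H],t}\gtrsim L^{1/t'}$ for $t>1$. Testing \eqref{e:short} on a point mass, with $t=s'$, gives the first term of \eqref{e:lower}. Keeping a single point on the left of \eqref{e:short} and optimizing in $f$, with $t=r'$, gives the second.
\end{proof}

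\section{Sparse Bounds}

\subsection{Admissible families}
Let $H_0$ be as in Theorem~\ref{t:short}. The union of the sets $\mathcal E_H$ over dyadic $H\ge H_0$ has at most $YH_0^{-A}$ elements. Fix $b\in[0,Y]$ outside it. By positivity we take $f,g\ge0$ throughout.

Let $I$ have dyadic length. A family $\cG$ of dyadic subintervals of $I$ is \emph{admissible} for $f$ if $\av f_{U,r}\le1$ for every interval $U$ that contains a member of $\cG$. Put
\[
\A_{\cG}f=\sup_{P\in\cG,\ |P|\ge H_0}\one_P\,\A^{b,y}_{|P|}f .
\]

\begin{lemma}\label{l:stop}
If $\cG$ is admissible for $f$, then $\av{\A_{\cG}f}_{I,s'}\lesssim1$.
\end{lemma}

\begin{proof}
We may assume that $\cG$ is nonempty, that its members have length at least $H_0$, and that $f$ is supported in $2I$. Then $\|f\|_r^r\le2|I|$. Let $g$ be supported in $I$. Split it into disjointly supported pieces $g_P$, according to an interval $P$ attaining the supremum, and apply \eqref{e:main} to each piece. We have $\sum_P\|g_P\|_1\le\|g\|_1$ and $\sum_{|P|=H}|P|\av g_{P,s}\le|I|\av g_{I,s}$, while $(L^\kappa/H)^c$ is summable over dyadic $H\ge H_0$. Hence
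\[
(\A_{\cG}f,g)\lesssim\Bigl(\sup_{P\in\cG}\one_P\B_{|P|}f,\ g\Bigr)+|I|\av g_{I,s}.
\]
It suffices to bound the supremum on the right in normalized $\ell^{s'}(I)$.

Set $\Delta_0=1$ and $\Delta_l(h)=(\nu_l-\nu_{l-1})(b+yh)$ for $l\ge1$. Thus $|\Delta_l|\lesssim l+1$. For positive multiples $X$ of $W_l$, put
\[
T_{l,X}f(x)=\frac1{2X}\sum_{-X<h\le X}\Delta_l(h)f(x-h),\qquad T_lf=\sup_X|T_{l,X}f|.
\]
Let $x\in P\in\cG$, with $|P|=H\in[N_i,N_i^2)$, and choose a multiple $X$ of $W_i$ in $[2H,3H]$. Then $\B_Hf(x)\le6\sum_{l\le i}T_{l,X}f(x)$. Admissibility gives $|T_{l,X}f(x)|\lesssim l+1$. Therefore
\begin{equation}\label{e:Gl}
\sup_{P\in\cG}\one_P\B_{|P|}f\lesssim\sum_{l\ge0}G_l,\qquad G_l=\min\{l+1,T_lf\}.
\end{equation}

At a reduced fraction with denominator $d\mid W_l$, the periodic function $\nu_l(b+y\,\cdot)$ has a Fourier coefficient of modulus $1/\phi(d)$. It cancels in $\Delta_l$ when $d\mid W_{l-1}$. So the coefficients $c_a$ of $\Delta_l$, at the frequencies $a/W_l$, satisfy
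\[
\sum_a|c_a|^3\le\sum_{d>2^{(l-1)/2}}\phi(d)^{-2}\lesssim2^{-l/4}.
\]
By H\"older's inequality, the kernel $D_l=W_l^{-1}\Delta_l\one_{[1,W_l]}$ has
\[
|\widehat{D_l}(\xi)|\lesssim\sum_{a\bmod W_l}\frac{|c_a|}{1+W_l\operatorname{dist}(\xi+a/W_l,\Z)}\lesssim2^{-l/12}.
\]

Now $T_{l,X}f(x)$ is an average of $D_l*f$ along a progression of step $W_l$ through $x$. The Hardy--Littlewood theorem on each class modulo $W_l$ gives $\|T_l\|_{2\to2}\lesssim2^{-l/12}$. Since also $T_lf\lesssim(l+1)Mf$, interpolation gives $\|T_l\|_{r\to r}\lesssim2^{-cl}$. Consequently
\[
\av{G_l}_{I,s'}\le(l+1)^{1/s}\av{T_lf}_{I,1}^{1/s'}\lesssim(l+1)2^{-cl/s'}.
\]
This can be summed in \eqref{e:Gl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:short}]
For \eqref{e:short}, enlarge $H$ and $I$ to the next dyadic length, and use Lemma~\ref{l:stop} with $\cG=\{I\}$ and a multiple of $f\one_{2I}$.

For \eqref{e:shortsparse} we may restrict to dyadic $H$. Choose $I_0$ of dyadic length at least $H_0$ containing the supports of $f$ and $g$. Scales $H>|I_0|$ are then dominated on $I_0$ by the scale $|I_0|$. For dyadic $I\subset I_0$, let $\A_I^*f$ be $\one_I$ times the maximum of $\A_H^{b,y}f$ over dyadic $H\in[H_0,|I|]$. It depends only on $f\one_{2I}$. Put
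\begin{equation}\label{e:Omega}
\Omega=\{x\in I:M(f^r\one_{2I})(x)>C_2\av f_{2I,r}^r\},
\end{equation}
with $C_2$ so large that $|\Omega|\le|I|/4$. Let $\cG$ consist of the dyadic subintervals of $I$ not contained in $\Omega$. If $Q$ runs over the maximal dyadic intervals in $\Omega$, then
\begin{equation}\label{e:rec}
(\A_I^*f,g)\le(\A_{\cG}f,g)+\sum_Q(\A_Q^*f,g).
\end{equation}
The family $\cG$ is admissible for $f\one_{2I}/(C_2^{1/r}\av f_{2I,r})$. By Lemma~\ref{l:stop}, the first term is $O(|I|\av f_{2I,r}\av g_{I,s})$. Iterate \eqref{e:rec}, starting from $I_0$. The intervals that arise form a sparse family, with $E_I=I\setminus\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
If $b+y$ is large, take $Y=b+y$ and $A=1+1/\varepsilon$, so that $YH_0^{-A}<1$. If not, use one fixed large $Y$. The finitely many scales below $Y^\varepsilon$ are then handled by $\A_H^{b,y}f\le(H'/H)\A_{H'}^{b,y}f$ for $H\le H'$. Finally, sparse bounds of type $(r,s)$ for all $1<r,s<2$ imply boundedness on $\ell^q(w)$ for $w\in A_q$, with a norm depending only on $q$, $w$ and the sparse constants; see \cite{BFP,HKLY}.
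\end{proof}

\subsection{Proof of Theorem~\ref{t:sparse}}
Take $b=0$, $y=1$, $Y=e$ and $H_0=A=2$, and note that $\A_1=0$. We repeat the recursion above. Given $I$ with $|I|=2^n$, write $K=K_I$ and
\[
\widetilde g=\sum_J\av g_{J,s}\one_J ,
\]
where $J$ always runs over the dyadic subintervals of $I$ of length $K$. Thus $\av{\widetilde g}_{I,1}=\av g_{I,s;K}$. Add to the set $\Omega$ in \eqref{e:Omega} the points of $I$ where $M\widetilde g>C_2\av{\widetilde g}_{I,1}$. Then $|\Omega|\le|I|/2$, and \eqref{e:rec} holds with the new $\cG$, which contains $I$.

Restrict $f$ to $2I$ and $g$ to $I$. After normalizing,
\begin{equation}\label{e:both}
\av f_{U,r}\le1\quad\text{and}\quad\av{\widetilde g}_{U,1}\le1
\end{equation}
for every interval $U$ containing a member of $\cG$. In particular $\|g\|_1\le\|\widetilde g\|_1\le|I|$ and $\|f\|_r^r\le2|I|$. We must show that $(\A_{\cG}f,g)\lesssim|I|$.

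The members of $\cG$ of length at most $K$ are handled by Lemma~\ref{l:stop}, applied on each $J$. They contribute $O(\sum_J|J|\av g_{J,s})=O(|I|)$.

We may now suppose $K<|I|$, so that $K>\frac12(n+1)^{s'/r}\ge\sqrt n$. For $x\in I$, let $\tau(x)>K$ be the length of any member of $\cG$ containing $x$. It suffices to bound $\sum_xg(x)\A_{\tau(x)}f(x)$. Define $i(x)$ by $N_{i(x)}\le\tau(x)<N_{i(x)}^2$, and note that $2^{i(x)}\le n$.

For each $i$, partition $\Z$ into intervals $U$ of length $N_i$. Write $x\sim U$ if $i(x)=i$ and $U$ meets $[x-\tau(x),x]$. In that case $|x-u|<2\tau(x)$ for all $u\in U$. Put
\[
a_U(x)=\frac{g(x)}{\tau(x)}\one_{x\sim U},\qquad
\Psi(u)=\sum_{x:\ |x-u|<2\tau(x)}\frac{g(x)}{\tau(x)}\nu_{i(x)}(x-u).
\]
Each $a_U$ is supported in an interval of length $3N_i^2$. Use \eqref{e:small} for the primes up to $\sqrt{\tau(x)}$ and \eqref{e:major} for the others. Then apply \eqref{e:block} on each $U$. This gives
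\begin{multline}\label{e:split}
\sum_xg(x)\A_{\tau(x)}f(x)\lesssim\|g\|_1+(f,\Psi)\\
+\sum_{2^i\le n}\ \sum_{|U|=N_i}|U|\av f_{U,r}\bigl(\|a_U\|_1+2^{i/r}\|a_U\|_2\bigr).
\end{multline}
By H\"older's inequality and \eqref{e:both}, $\sum_{U:\,x\sim U}|U|\av f_{U,r}\lesssim\tau(x)$. So the terms with $\|a_U\|_1$ total $O(\|g\|_1)$.

\smallskip\emph{The terms with $\|a_U\|_2$.}
Partition $I$ into the maximal dyadic intervals $Q$ that either lie in $\Omega$ or have length $K$. Each $Q$ has length at least $K$, its parent is in $\cG$, and $\tau(x)>|Q|$ on $Q$. As $s<2$, \eqref{e:both} gives
\[
\|g\one_Q\|_2\le\sum_{J\subset Q}\|g\one_J\|_s=K^{-1/s'}\sum_{x\in Q}\widetilde g(x)\le2K^{-1/s'}|Q|.
\]
If $x\in Q$, $x\sim U$ and $u\in U$, then $|Q|/\tau(x)\lesssim M\one_Q(u)$. Hence
\[
\|a_U\|_2\lesssim K^{-1/s'}\min_{u\in U}Z(u),\qquad Z=\Bigl(\sum_Q(M\one_Q)^2\Bigr)^{1/2}.
\]
By the Fefferman--Stein theorem \cite{FS}, $M$ is bounded on $\ell^{r'}(\ell^2)$, so $\|Z\|_{r'}\lesssim|I|^{1/r'}$. By H\"older's inequality, these terms of \eqref{e:split} total
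\[
\lesssim\sum_{2^i\le n}2^{i/r}K^{-1/s'}\|f\|_r\|Z\|_{r'}\lesssim n^{1/r}K^{-1/s'}|I|\lesssim|I|.
\]
This is the step that dictates the choice of $K_I$.

\smallskip\emph{The term $(f,\Psi)$.}
Since $\Psi$ is supported in an interval of length $5|I|$, it is enough to prove $\sum_u\Psi(u)^k\lesssim|I|$ for an integer $k\ge r'$. Expand the power, and order the points so that $\tau(x_1)\le\dots\le\tau(x_k)$. A nonzero term has $|x_l-x_{l+1}|<4\tau(x_{l+1})$ for all $l<k$.

Every prime sifted by a factor $\nu_{i(x_l)}$ is at most $\sqrt n\le K<\tau(x_1)$. Suppose that $k_p$ of the factors sift by $p$, and that together they remove $\omega_p$ classes. Then $k_p-\omega_p$ is at most the number of pairs $l<j$ with $p\mid x_l-x_j$. So \eqref{e:sieve} gives
\[
\sum_{|u-x_1|<2\tau(x_1)}\ \prod_{l=1}^k\nu_{i(x_l)}(x_l-u)\lesssim\tau(x_1)\prod_{l<j}\psi(x_l-x_j),
\]
where now $\psi=\psi_{\{p\le K\}}$. Coincident points are allowed here. It follows that
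\begin{equation}\label{e:Psi}
\sum_u\Psi(u)^k\lesssim\sum_{x_1,\dots,x_k}g(x_k)\prod_{l<k}\Bigl[\frac{g(x_l)}{\tau(x_{l+1})}\one_{|x_l-x_{l+1}|<4\tau(x_{l+1})}\prod_{j>l}\psi(x_l-x_j)\Bigr].
\end{equation}

By \eqref{e:psi2}, for each fixed $t$ the sum of $\psi^t$ over any interval of length $K$ is $O_t(K+\log^t2K)=O_t(K)$. By H\"older's inequality, uniformly in the $x_j$,
\[
\sum_{x\in J}g(x)\prod_{j>l}\psi(x-x_j)\lesssim|J|\av g_{J,s}=\sum_{x\in J}\widetilde g(x).
\]
The intervals $J$ relevant to $x_l$ lie within distance $5\tau(x_{l+1})$ of $x_{l+1}$. By \eqref{e:both}, the sum over $x_l$ of the $l$th bracket in \eqref{e:Psi} is therefore $O(1)$. Sum over $x_1,x_2,\dots,x_{k-1}$ in this order. What remains is $O(\|g\|_1)=O(|I|)$, and \eqref{e:sparse} is proved.

\smallskip\emph{Sharpness.}
Suppose \eqref{e:sparse} held with lengths $K_I'=o((\log|I|)^{s'/r})$. Let $g=\one_{\{0\}}$, and let $f$ be the indicator of $\{-p:N/2<p\le N\}$. Then $(\A^*f,g)\gtrsim1$. Only intervals with $0\in I$ and $|I|\ge N/4$ contribute on the right, and a sparse family has $O(1)$ of these of each dyadic length. For them, $|I|\av g_{I,s;K'_I}=(K_I')^{1/s'}$. So the right side is
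\[
\lesssim\sum_{2^n\ge N/4}\Bigl(\frac N{2^n\log N}\Bigr)^{1/r}o(n^{1/r})=o(1)
\]
as $N\to\infty$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BFP} F. Bernicot, D. Frey and S. Petermichl, \emph{Sharp weighted norm estimates beyond Calder\'on--Zygmund theory}, Anal. PDE 9 (2016), 1079--1113.

\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FH} K. Ford and H. Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory 81 (2000), 335--350.

\bibitem{G} P. X. Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika 23 (1976), 4--9.

\bibitem{GLMR} C. Giannitsi, M. T. Lacey, H. Mousavi and Y. Rahimi, \emph{Improving and maximal inequalities for primes in progressions}, arXiv:2112.07700.

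\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HKLY} R. Han, B. Krause, M. T. Lacey and F. Yang, \emph{Averages along the primes: improving and sparse bounds}, Concr. Oper. 7 (2020); arXiv:1909.02883.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem{LMR} M. T. Lacey, H. Mousavi and Y. Rahimi, \emph{Endpoint $\ell^r$ improving estimates for prime averages}, arXiv:2101.10401.

\bibitem{M} K. Matom\"aki, \emph{Sums of positive density subsets of the primes}, Acta Arith. 159 (2013), 201--225.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. 123 (1986), 311--333.

\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.

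\bibitem{S} X. Shao, \emph{Narrow arithmetic progressions in the primes}, arXiv:1509.04955; \emph{Narrower arithmetic progressions in the primes}, arXiv:2611.23488.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Narrow progressions in the primes}, arXiv:1409.1327.

\bibitem{T} B. Trojan, \emph{Endpoint estimates for the maximal function over prime numbers}, arXiv:1907.04753.

\bibitem{W} M. Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J. Math. 64 (1988), 315--336.

\end{thebibliography}

\end{document}
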